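\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Stable solitons obeying the Pauli principle in a model of Boson-Fermion mixtures: a sharp existence condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bright solitons of the coupled nonlinear Schr\"odinger equations for a one-dimensional mixture of $N_B$ bosons and $N_F$ fermions. The known explicit solitons of this model put all the fermions in one orbital. We keep the orbitals orthonormal, as the Pauli principle requires. We prove that orbitally stable ground states exist for an interval of values of $N_B$ whenever $g_{BF}<0$ and $2m_F|g_{BF}|+N_F(N_F-1)m_Bg_{BB}>0$. This condition is also necessary once the mixture exceeds a universal size. We also give explicit ranges of $N_B$ for existence and for nonexistence.
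\end{abstract}

\section{Introduction}

A Bose-Einstein condensate and a degenerate Fermi gas that attract each other can form a self-trapped wavepacket, even when neither gas can do so alone. Such solitons were found numerically by Karpiuk and coworkers \cite{K1,K2}. In a waveguide without axial trapping their mean field model reads
\begin{subequations}\label{model}
\begin{align}
i\partial_t\psi&=-\frac1{2m_B}\partial_{xx}\psi+\Big(g_{BB}|\psi|^2+g_{BF}\sum_{j=1}^{N_F}|\phi_j|^2\Big)\psi,\\
i\partial_t\phi_j&=-\frac1{2m_F}\partial_{xx}\phi_j+g_{BF}|\psi|^2\phi_j,\qquad j=1,\dots,N_F .
\end{align}
\end{subequations}
The $\phi_j$ are the orbitals of a Slater determinant, so the physical states satisfy
\begin{equation}\label{pauli}
\int|\psi|^2dx=N_B,\qquad \int\overline{\phi_i}\,\phi_j\,dx=\delta_{ij}.
\end{equation}
As usual, $N_B$ is treated as a real parameter.

Belmonte-Beitia, P\'erez-Garc\'{\i}a and Vekslerchik \cite{BPV} constructed explicit bright solitons of Eqs.~\eqref{model} under the condition
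\begin{equation}\label{old}
g_{BF}<0,\qquad m_F|g_{BF}|+m_Bg_{BB}>0 .
\end{equation}
They also found periodic waves, and further ones were given in \cite{KGV}. In the bright solitons of \cite{BPV} all the $\phi_j$ are proportional, so \eqref{pauli} fails for every $N_F\ge2$. Moreover, the couplings fix the ratio $N_B/N_F$, and stability is not proved.

The exclusion principle has been included in simulations and in approximate treatments. Salerno \cite{Sal} estimated the number of trapped fermions by replacing the bosonic density with a P\"oschl-Teller well. Salasnich, Adhikari and Toigo \cite{SAT} used a hydrodynamic model and a Gaussian ansatz, and found the restriction $g_{BB}N_B<2\sqrt2\,|g_{BF}|N_F$ in the mean field regime. Rigorous results are available for purely fermionic equations with a power nonlinearity \cite{GLN,FGL,CGLW}. They show that orthonormality can destroy solitons: the one-dimensional cubic system has no orthonormal stationary solution with two or more components \cite{CGLW}. We know of no earlier proof of existence or stability of solitons of \eqref{model}--\eqref{pauli} with $N_F\ge2$.

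In this paper we study ground states, that is, minimizers of the energy under \eqref{pauli}. We show that for $N_F\ge2$ the condition replacing \eqref{old} is
\begin{equation}\label{new}
\boxed{\;g_{BF}<0,\qquad 2m_F|g_{BF}|+N_F(N_F-1)\,m_Bg_{BB}>0.\;}
\end{equation}
If \eqref{new} holds, orbitally stable ground states exist for an open interval of values of $N_B$ (Theorems \ref{T1} and \ref{T3}). Conversely, if a ground state exists and $N_F+m_FN_B/m_B$ exceeds an absolute constant, then \eqref{new} holds (Theorem \ref{T2}). For $N_F=2$ the two conditions coincide.

For $g_{BB}<0$, condition \eqref{new} is what one would guess by counting the levels of an undeformed bosonic soliton, in the spirit of \cite{Sal}. The difficulty is to control the deformation caused by the fermions, including its sign, uniformly in their number. We do this with an exact formula for the bosonic density as a function of the cumulative mass, a variable used by Benguria and Loss \cite{BL} for Lieb-Thirring inequalities.

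\section{Vector soliton solutions}

\subsection{General framework}

If $g_{BF}\ge0$, the fermionic energy is positive and can be made arbitrarily small by spreading the orbitals, so there is no ground state. From now on $g_{BF}<0$. We put $d=2m_B|g_{BF}|$ and
\[
\psi=\sqrt{d\,m_B/m_F}\;u\big(d\cdot x,\,d^2t/2m_F\big),\qquad \phi_j=\sqrt d\;v_j\big(d\cdot x,\,d^2t/2m_F\big).
\]
With $\rho=\sum_j|v_j|^2$, Eqs.~\eqref{model} become
\[
i\frac{m_B}{m_F}\partial_tu=-u''+(b|u|^2-\rho)u,\qquad i\partial_tv_j=-v_j''-|u|^2v_j .
\]
We use the parameters
\[
b=\frac{m_Bg_{BB}}{m_F|g_{BF}|},\qquad M=\int|u|^2=\frac{m_F}{m_B}N_B,\qquad N=N_F,\qquad \beta_N=\frac2{N(N-1)} .
\]
Condition \eqref{new} then reads $b>-\beta_N$. The energy is
\[
\cE(u,v)=B(u)+\sum_j\int\big(|v_j'|^2-|u|^2|v_j|^2\big),\qquad B(u)=\int\Big(|u'|^2+\frac b2|u|^4\Big).
\]
The flow conserves $\cE$, $M$ and the Gram matrix of the $v_j$. We have
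\begin{equation}\label{coer}
\cE\ge\|u'\|_2^2+\sum_j\|v_j'\|_2^2-\Big(\int\rho+\frac{|b|M}2\Big)\|u\|_\infty^2,\qquad \|u\|_\infty^2\le M^{1/2}\|u'\|_2 .
\end{equation}
Hence the energy controls the $H^1$ norm, and the local $H^1$ solutions given by contraction are global.

Let $E(M,N)$ be the infimum of $\cE$ over $u$ of mass $M$ and orthonormal $v_1,\dots,v_N$. It is continuous in $M$, by \eqref{coer} and rescaling of $u$. Spreading the functions gives $E\le0$ and $E(0,N)=0$. Trial states with disjoint supports give
\begin{equation}\label{sub}
E(M,N)\le E(m,n)+E(M-m,N-n),\qquad 0\le m\le M,\quad n=0,\dots,N.
\end{equation}
In particular $E$ is nonincreasing in both variables. We call $(M,N)$ \emph{bound} if \eqref{sub} is strict for all $(m,n)$ other than $(0,0)$ and $(M,N)$. The trial state $v_1=\sqrt{\eta/2}\,\sech\eta x$, $u=\sqrt m\,v_1$ gives
\begin{equation}\label{trial}
E(m,1)\le\tfrac13(1+m)\eta^2-\tfrac13m(1-bm/2)\eta ,
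\end{equation}
so $E(M,N)<0$ for $M>0$ and $N\ge1$.

For $V=|u|^2$, let $-\kappa_1^2<-\kappa_2^2<\dots$ be the negative eigenvalues of $-\partial^2-V$. We denote their number by $\cN(V)$, which is at least one if $u\neq0$, and set $\kappa_j=0$ for $j>\cN(V)$. By the min-max principle,
\[
E(M,N)=\inf_{\|u\|_2^2=M}J_N(u),\qquad J_N(u)=B(u)-G_N(|u|^2),\qquad G_N(V)=\sum_{j\le N}\kappa_j^2 .
\]
If $u$ minimizes $J_N$ and $n=\min\{N,\cN(V)\}$, then $u$ and its $n$ lowest orbitals form a ground state for $(M,n)$, because $J_n\ge J_N$ with equality at $u$.

When $\cN(V)$ is finite, zero is not an eigenvalue. Indeed, a real solution at zero energy then has finitely many zeros, so up to sign it is positive and concave near $+\infty$. It follows that a ground state has $\cN(V)\ge N$, and that its orbitals span the $N$ lowest eigenfunctions. Replacing $u$ by $|u|$ and rotating the orbitals, we may assume that $u>0$, that the $v_j$ are real, and that
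\begin{equation}\label{EL}
u''=(\kappa^2+bV-\rho)u,\qquad v_j''=(\kappa_j^2-V)v_j .
\end{equation}
The multiplier $\kappa^2$ is nonnegative, since otherwise $u$ would oscillate. We call $\kappa\ge0$ the decay rate of the ground state. Note that $\rho\ge v_1^2>0$.

\subsection{Stability}

The following lemma adapts the concentration-compactness argument of \cite{Lions,CL}.

\begin{lemma}\label{L1}
Let $M>0$ and $N\ge1$.

(a) There are $n\in\{0,\dots,N\}$ and $u$ of mass $m\in(0,M]$ such that
\begin{equation}\label{split}
E(M,N)=J_n(u)+E(M-m,N-n),\qquad J_n(u)=E(m,n).
\end{equation}

(b) If $(M,N)$ is bound, every minimizing sequence for $\cE$ has a subsequence that converges in $H^1$, after translations, to a ground state. The set of ground states is orbitally stable: for each $\varepsilon>0$ there is $\delta>0$ such that every solution starting within $H^1$ distance $\delta$ of this set stays within distance $\varepsilon$ for all times.
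\end{lemma}

\begin{proof}
(a) Let $u_k$ be a minimizing sequence for $J_N$. By \eqref{coer} and $E(M,N)<0$, it is bounded in $H^1$ and $\|u_k\|_\infty$ stays away from zero. After translations and passing to a subsequence, $u_k\rightharpoonup u\ne0$, and $r_k=u_k-u\to0$ locally uniformly. Then
\[
\|r_k\|_2^2\to M-m,\qquad B(u_k)=B(u)+B(r_k)+o(1).
\]
Choose $R_k\to\infty$ so slowly that $\sup_{|x|\le2R_k}|r_k|\to0$. Take $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in $|x|\le2R_k$, $\chi_2$ supported in $|x|\ge R_k$, and $|\chi_i'|\le C/R_k$. The map $f\mapsto(\chi_1f,\chi_2f)$ is an isometry. Up to an error $o(1)\|f\|_2^2$, it carries the quadratic form of $-\partial^2-|u_k|^2$ to that of $(-\partial^2-|u|^2)\oplus(-\partial^2-|r_k|^2)$. Hence, for some $n$ and along a subsequence,
\[
G_N(|u_k|^2)\le G_n(|u|^2)+G_{N-n}(|r_k|^2)+o(1).
\]
Thus $E(M,N)\ge J_n(u)+E(M-m,N-n)$, and \eqref{sub} gives \eqref{split}.

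(b) Apply this argument to a minimizing sequence $(u_k,v_k)$ for $\cE$. Now $(m,n)=(M,N)$. So $u_k\to u$ in $L^2$, hence uniformly, and then in $H^1$ because $J_N(u_k)\to J_N(u)$. Since $E(M,N)<E(M,N-1)$, the operator $H=-\partial^2-|u|^2$ has $\kappa_N>\kappa_{N+1}\geq0$. If $\Pi$ projects onto its $N$ lowest eigenfunctions, then
\[
\sum_j\langle v_{k,j},Hv_{k,j}\rangle\ge-G_N(|u|^2)+(\kappa_N^2-\kappa_{N+1}^2)\sum_j\|(1-\Pi)v_{k,j}\|_2^2 .
\]
The left side tends to $-G_N(|u|^2)$. So a subsequence of $v_k$ converges in $L^2$, and in $H^1$ by convergence of the energy.

If stability failed, there would be states at distance at least $\varepsilon$ from the ground states whose energies, masses and Gram matrices tend to $E(M,N)$, $M$ and the identity. Normalizing $u$ and orthonormalizing $v$ changes them by $o(1)$ in $H^1$ and produces a minimizing sequence. This contradicts the compactness just proved.
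\end{proof}

\subsection{Comparison with the hyperbolic secant}

For a ground state we define
\[
p=\frac{u'}u,\qquad \sigma=\frac1V\sum_{j\le N}\big(\kappa_j^2v_j^2-v_j'^2\big),\qquad Y(x)=\int_{-\infty}^xV .
\]
We regard the density as a function of the cumulative mass, $V(x)=W(Y(x))$. For $0<y<M$ let
\[
h_y(x)=\min\Big\{\frac{Y(x)}y,\frac{M-Y(x)}{M-y}\Big\}.
\]
These functions satisfy
\begin{equation}\label{hb}
\min\{Y/M,\,1-Y/M\}\le h_y\le1 .
\end{equation}

\begin{lemma}\label{L2}
For any $b$, a ground state satisfies $\sigma\in L^1$, $\sigma<\rho$, $p(\pm\infty)=\mp\kappa$, and
\begin{gather}
p^2<\kappa^2+\frac b2V,\qquad 2\kappa+\frac{bM}2=\int\sigma<N,\label{sum}\\
W(y)=\frac{y(M-y)}2\Big[-b+\frac4M\int h_y\,\sigma\,dx\Big].\label{key}
\end{gather}
If $\kappa=0$, then $bM>N$.
\end{lemma}

\begin{proof}
By \eqref{EL}, the functions $V(\rho-\sigma)$ and $\kappa^2V+\frac b2V^2-u'^2$ both have derivative $\rho V'$. Both vanish at infinity, so they are equal. Call this function $P$.

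Suppose that $P\le0$ somewhere. Then $P$ attains a nonpositive minimum. At that point $P'=0$ and $P''\ge0$, which gives $u'=0$ and $u''\ge0$. Thus $\kappa^2+bV\ge\rho>0$ there, and $P=\frac V2\,[\kappa^2+(\kappa^2+bV)]>0$, a contradiction. So $P>0$, which proves $\sigma<\rho$ and the bound on $p^2$.

Next, $p^2=\kappa^2+\frac b2V-(\rho-\sigma)$, so
\begin{equation}\label{ric}
p'=\kappa^2+bV-\rho-p^2=\frac b2V-\sigma .
\end{equation}
Since $p$ is bounded and $\rho-\sigma>0$, this shows that $\sigma\in L^1$ and that $p$ has limits at $\pm\infty$. These limits are $\mp\kappa$, because $p^2-\kappa^2\in L^1$ and $u\in L^2$. Integrating the second form of \eqref{ric} completes the proof of \eqref{sum}. For $\kappa=0$ the first form gives $bM-N=\int p^2>0$.

Finally, $W_y=2p$ and $W_{yy}=b-2\sigma/V$, with $W(0)=W(M)=0$. The Dirichlet Green function of $-\partial_y^2$ at the points $y$ and $Y(x)$ equals $y(M-y)h_y(x)/M$. This gives \eqref{key}.
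\end{proof}

\begin{lemma}\label{L3}
Let $K\ge2$ be an integer. If $W\le\frac\theta2y(M-y)$ with $0<\theta<\beta_K$, then $\cN(V)\ge K$. If $W\ge\frac\theta2y(M-y)$ with $\theta\ge\beta_K$, then $\cN(V)\le K-1$.
\end{lemma}

\begin{proof}
$\cN(V)$ is the largest dimension of a space of compactly supported $C^1$ functions on which the form
\begin{equation}\label{form}
\int(f'^2-Vf^2)\,dx=\int_0^M(Wf_y^2-f^2)\,dy
\end{equation}
is negative definite. So it is nonincreasing in $W$. The profile $W=\frac\theta2y(M-y)$ corresponds to $V=\ell(\ell+1)\eta^2\sech^2\eta x$, with $\eta=\theta M/4$ and $\ell(\ell+1)=2/\theta$. This P\"oschl-Teller well has $\lceil\ell\rceil$ bound states, and $\ell>K-1$ exactly when $\theta<\beta_K$.
\end{proof}

\section{Conditions for the existence of solitons}

\subsection{Case $-\beta_N<b\le0$}

\begin{theorem}\label{T1}
Let $N\ge2$ and $-\beta_N<b\le0$. Then $(M,N)$ is bound, and so stable ground states exist, for every
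\[
M\ge\frac{4(N-1)}{b+\beta_N}.
\]
\end{theorem}

\begin{proof}
Let $n\ge1$, $t>1$ and $u\ne0$. Using the orbitals of $V$ as trial functions for $tV$ gives $G_n(tV)>tG_n(V)$. Since $b\le0$,
\begin{equation}\label{scal}
J_n(\sqrt t\,u)<tJ_n(u).
\end{equation}
In particular $E(m,N)\ge\frac mME(M,N)$ for $m\le M$. If $m<M$ in \eqref{split}, then
\[
E(M,N)\ge J_N(u)+E(M-m,N)>\frac mME(M,N)+\frac{M-m}ME(M,N),
\]
which is impossible. So $J_N$ has a minimizer at every mass, and the same holds for every $J_n$ with $n\ge1$. Then \eqref{scal} gives $E(m,N)>\frac mME(M,N)$ for $0<m<M$. Together with monotonicity in $N$, this makes \eqref{sub} strict for $0<m<M$.

It remains to prove $E(M,N)<E(M,N-1)$. Let $u>0$ minimize $J_{N-1}$. It belongs to a ground state with $n\le N-1$ fermions. By \eqref{hb} and $\sigma<\rho$ we have $\sup_y\int h_y\sigma<n$. So \eqref{key} gives $W\le\frac\theta2y(M-y)$ with
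\[
\theta<\frac{4(N-1)}M-b\le\beta_N .
\]
By Lemma \ref{L3}, $\cN(u^2)\ge N$. Hence $J_N(u)<J_{N-1}(u)=E(M,N-1)$.
\end{proof}

\subsection{Case $b\le-\beta_N$}

\begin{theorem}\label{T2}
(a) If $b<0$, every ground state has $N\le1+14|b|^{-1/2}$.

(b) There is an absolute constant $C_0$ such that no ground state exists when $N\ge2$, $b\le-\beta_N$ and $M+N\ge C_0$.
\end{theorem}

By \eqref{key} and Lemma \ref{L3}, part (b) follows if $\int h_y\sigma>0$ for all $y$. This is not automatic, since each excited orbital contributes negatively to $\sigma$ near its nodes. We first prove (a), then obtain uniform bounds on the profile, and finally determine the sign. Throughout we write
\[
\beta=-b>0,\qquad s=y/M,\qquad W(y)=\beta M^2w(s).
\]

\subsubsection{Proof of part (a)}

Let $f$ be a real Lipschitz function with $\int_0^Mf^2dy=M$. Multiplying the equation for $u$ by $f(Y)^2u$ and integrating by parts, we find
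\[
0\le\cE(f(Y)u,v)-\cE(u,v)=\int_0^MW^2f_y^2\,dy-\frac\beta2\int_0^MW(f^2-1)^2dy .
\]
Fix $s<1/2$. Take $f$ constant on $(0,sM)$, zero on $(M/2,M)$, and with $f_y$ proportional to $W^{-2}$ in between. The square of the constant is at most $1/s$. Writing $a_-=\int_0^{1/2}w$ and $a_+=\int_{1/2}^1w$, we obtain
\begin{equation}\label{R}
R(s):=\int_s^{1/2}w^{-2}\le\frac2{s\,a_+}.
\end{equation}
The mirror inequality holds on $(1/2,1)$. H\"older's inequality on $(1/4,1/2)$ gives $a_-^2R(1/4)\ge4^{-3}$. Hence
\begin{equation}\label{apm}
a_\mp^2\ge a_\pm/512,\qquad a:=\min\{a_-,a_+\}\ge1/512 .
\end{equation}

The form \eqref{form} equals $M\int_0^1(\beta wf_s^2-f^2)\,ds$. For $I=(s_0,s_1)$ let $A_I=\int_I(s-s_0)(\beta w)^{-1}ds$. If $f(s_1)=0$, the Cauchy-Schwarz inequality gives the Lyapunov-type bound
\begin{equation}\label{lyap}
\int_If^2\le A_I\int_I\beta wf_s^2 .
\end{equation}
Also, since $(s-s_0)s^{-1/2}\le\int_{s_0}^st^{-1/2}dt$,
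\[
A_I^2\le\int_I\frac{(s-s_0)^2}{s^{3/2}}\int_I\frac{s^{3/2}}{(\beta w)^2}\le\frac13\Big(\int_Is^{-1/2}\Big)^3\int_I\frac{s^{3/2}}{(\beta w)^2}.
\]
Starting at $0$, cut $(0,1/2)$ into $K_-$ consecutive intervals with $A_I=1$ and a last one with $A_I\le1$. Take fourth roots in the last display, sum over the intervals, and use H\"older's inequality and \eqref{R}. This gives
\[
K_-^4\le\frac{2\sqrt2}{3\beta^2}\int_0^{1/2}\frac{s^{3/2}}{w^2}\,ds=\frac{\sqrt2}{\beta^2}\int_0^{1/2}s^{1/2}R(s)\,ds\le\frac4{a\beta^2},
\]
and shows in particular that the cutting ends. Define $K_+$ symmetrically on $(1/2,1)$. By \eqref{lyap}, the form is nonnegative on functions that vanish at $1/2$ and at the $K_-+K_+$ cutting points. Therefore $N\le\cN(V)\le1+K_-+K_+$, and
\begin{equation}\label{count}
a\beta^2(N-1)^4\le64 .
\end{equation}
With \eqref{apm} this gives $\beta(N-1)^2\le182$, which proves (a).

\subsubsection{Uniform bounds}

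Suppose that (b) is false. Then there is a sequence of ground states with $\beta\ge\beta_N$ and $M+N\to\infty$. We omit the index and pass to subsequences freely. The constants $c,C,\Lambda>0$ do not depend on the index. We may assume that either $N$ is fixed and $M\to\infty$, or $N\to\infty$.

We have $1\le\beta(N-1)^2\le182$. So \eqref{count} and \eqref{apm} give $\int_0^1w\le C$, that is, $\int V^2dx\le C\beta M^3$.

We claim that $\beta M\ge cN$. This is clear if $N$ is fixed or if $M\ge N^3$. Otherwise $N\to\infty$ and $M<N^3$. The Lieb-Thirring inequality $G_N(V)\le C\int V^{3/2}$ \cite{FLW} gives
\[
E(M,N)\ge-\frac\beta2\int V^2-C\Big(M\int V^2\Big)^{1/2}\ge-\frac{CM^2}N .
\]
For an upper bound let $n=\lceil M^{1/3}\rceil\le N$. Take the $n$ lowest Dirichlet modes of $[0,L]$ and $u=\sqrt{M/L}\,\chi(x/L)$, where $\chi$ is a fixed normalized Gaussian. Then
\[
E(M,N)\le E(M,n)\le\min_L\big(Cn^3L^{-2}-cnML^{-1}\big)\le-\frac{cM^2}n .
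\]
Thus $n\ge cN$ and $M\ge cN^3$, which proves the claim.

Now \eqref{sum} gives $|p|<\kappa<N/2+\beta M/4\le C\beta M$. Hence $|w_s|=2|p|/(\beta M)\le\Lambda$, and $w(s)\le\Lambda s$. For $s\le1/2$, \eqref{R} then implies
\[
\frac Cs\ge R(s/2)\ge\int_0^{s/2}\frac{dt}{(w(s)+\Lambda t)^2}\ge\frac1{3\Lambda w(s)} .
\]
Using also the mirror estimates, we conclude that
\begin{equation}\label{wb}
c\,s(1-s)\le w(s)\le C\,s(1-s).
\end{equation}

We pass to the variable $\xi=\beta M(x-x_0)$, where $Y(x_0)=M/2$. For the rest of the proof, primes and integrals refer to $\xi$, the $v_j$ are normalized in $\xi$, and $\rho,\sigma$ are densities with respect to $\xi$. This leaves $\int h_y\sigma$ unchanged. Put $U=V/(\beta M^2)=w(s)$ and $e_j=\kappa_j^2/(\beta M^2)$. Then $s'=U$, $|U'|\le\Lambda U$, and
\begin{gather}
-\beta v_j''-Uv_j=-e_jv_j,\qquad U\sigma=\sum_{j\le N}\big(e_jv_j^2-\beta v_j'^2\big),\label{resc}\\
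(U\sigma)'=U\rho',\qquad \big(U(\rho-\sigma)\big)'=U'\rho .\label{first}
\end{gather}
By \eqref{wb}, $ce^{-C|\xi|}\le U\le Ce^{-c|\xi|}$, and the $h_y$ are uniformly Lipschitz in $\xi$. By the Arzel\`a-Ascoli theorem we may assume that $U\to U_*>0$ and $s\to s_*$ uniformly.

For $\xi<0$ we have $U(\xi)\int_\xi^0U^{-1}=w(s)R(s)\le C$, and similarly for $\xi>0$. Integrating \eqref{first} from $\mp\infty$ and using Fubini's theorem, we get for all $X\ge0$
\begin{equation}\label{tails}
\int_{|\xi|>X}|\sigma|\le C\int_{|\xi|>X}|\rho'|,\qquad \int_{|\xi|>X}|\sigma|\le C\int_{|\xi|>X}\rho .
\end{equation}

We shall prove that, far enough along the sequence,
\begin{equation}\label{goal}
\inf_y\int h_y\sigma>0 .
\end{equation}
Then \eqref{key} gives $W\ge\frac\beta2y(M-y)$, and Lemma \ref{L3} gives $\cN(V)\le N-1$. This contradiction will prove (b).

\subsubsection{Case of fixed $N$}

We may assume that $\beta\to\beta_*\ge\beta_N$. By \eqref{tails}, $\int|\sigma|\le CN$. Since $M\to\infty$, \eqref{key} shows that $2w(s)/(s(1-s))\to1$ uniformly. Thus $U_*=\frac18\sech^2(\xi/4)$, and Lemma \ref{L3} excludes $\beta_*>\beta_N$.

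The limit operator $-\beta_N\partial^2-U_*$ is therefore a P\"oschl-Teller operator with integer $\ell=N-1$, and it has exactly $N-1$ bound states. Let $\rho_*$ be their total density. Up to signs, $v_1,\dots,v_{N-1}$ converge to these states in $H^1$, and $e_N\to0$. Any weak limit of $v_N$ is a square integrable solution at zero energy, so it vanishes. Hence $\beta\|v_N'\|_2^2\le\int Uv_N^2\to0$, and $\rho'\to\rho_*'$ in $L^1$. By \eqref{first} and the first bound in \eqref{tails},
\[
\sigma\to\sigma_*:=\frac1{U_*}\int_{-\infty}^\xi U_*\rho_*'\qquad\text{in }L^1 .
\]

We now show that $\sigma_*>0$. Put $z=\tanh(\xi/4)$ and $q=1-z^2$. In terms of associated Legendre functions,
\[
4\rho_*=\sum_{i=1}^\ell i\,Z_i,\qquad Z_i=\frac{(\ell-i)!}{(\ell+i)!}\,\mathsf P_\ell^i(z)^2 .
\]
The addition theorem for Legendre polynomials states that
\[
\mathsf P_\ell\big(1-q(1-\cos\alpha)\big)=Z_0+2\sum_{i=1}^\ell Z_i\cos i\alpha .
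\]
Since $\int_0^{2\pi}\frac{1-\cos i\alpha}{1-\cos\alpha}\,d\alpha=2\pi i$ for every integer $i\geq1$, we obtain
\[
4\rho_*=\frac1{4\pi}\int_0^{2\pi}\frac{1-\mathsf P_\ell(1-q(1-\cos\alpha))}{1-\cos\alpha}\,d\alpha .
\]
Differentiate in $q$, expand the derivative of $\mathsf P_\ell$ in Legendre polynomials, and use the addition theorem again. The result is
\[
\frac{d\rho_*}{dq}=\frac18\sum_{\substack{0\le i<\ell\\ \ell-i\text{ odd}}}(2i+1)\,\mathsf P_i(z)^2 ,
\]
which is positive for $z\ne0$. So $\rho_*$ is even and strictly increasing for $\xi<0$. As $U_*$ is even and positive, $\sigma_*>0$. By \eqref{hb},
\[
\liminf\,\inf_y\int h_y\sigma\ge\int\min\{s_*,1-s_*\}\,\sigma_*>0,
\]
which is \eqref{goal}.

\subsubsection{Case $N\to\infty$}

Now $\hbar=\sqrt\beta\to0$ and $1\le\hbar N\le C$. We use Weyl's law: if $Q$ is bounded and continuous and $Q_+$ decays exponentially, then
\begin{equation}\label{weyl}
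\hbar\,\Tr(-\hbar^2\partial^2-Q)_-^\gamma\to\frac1{2\pi}\iint(k^2-Q(\xi))_-^\gamma\,dk\,d\xi,\qquad\gamma=0,1 .
\end{equation}
Here $\gamma=0$ counts the negative eigenvalues. (See \cite{FLW}; bracketing handles a compact interval and Calogero's bound handles the exponential tails.) By monotonicity, \eqref{weyl} extends to uniformly convergent potentials with a common exponential majorant.

For $\lambda>0$ let $\rho_\lambda$ be the total density of the eigenfunctions of $-\hbar^2\partial^2-U$ with eigenvalue at most $-\lambda$. Let $\chi$ be bounded and continuous, and apply \eqref{weyl} with $\gamma=1$ to $Q=U-\lambda+\varepsilon\chi$ for small $|\varepsilon|$. The left side is convex in $\varepsilon$, with subgradient $\hbar\int\chi\rho_\lambda$ at $\varepsilon=0$. The limit is differentiable, so the subgradients converge:
\[
\hbar\rho_\lambda\rightharpoonup\pi^{-1}(U_*-\lambda)_+^{1/2}.
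\]
Here and below, $\rightharpoonup$ means convergence against bounded continuous functions.

We may assume that $e_N\to\lambda_*\ge0$. For $\lambda>\lambda_*$ we eventually have $\rho\ge\rho_\lambda$. By \eqref{weyl} with $\gamma=0$, $\limsup\hbar\int(\rho-\rho_\lambda)$ tends to zero as $\lambda\downarrow\lambda_*$. Therefore
\[
\hbar\rho\rightharpoonup\rho_*:=\pi^{-1}(U_*-\lambda_*)_+^{1/2},\qquad\int\rho_*=\lim\hbar N\ge1 .
\]
Since $\sum_{j\le N}e_jv_j^2=e_N\rho+\int_{e_N}^\infty\rho_\lambda\,d\lambda$, dominated convergence gives
\[
\hbar\sum_{j\le N}e_jv_j^2\rightharpoonup\tfrac13(2U_*+\lambda_*)\rho_* .
\]
From \eqref{resc} we have the identity
\[
U\sigma=2\sum_{j\le N}e_jv_j^2-U\rho-\tfrac12\hbar^2\rho'' .
\]
So $\hbar U\sigma\to\frac13(U_*+2\lambda_*)\rho_*$ in distributions. By the second bound in \eqref{tails}, $\hbar\sigma$ is bounded in $L^1$ and tight. It follows that
\[
\hbar\sigma\rightharpoonup\tfrac13(1+2\lambda_*/U_*)\,\rho_*\ \ge\ \tfrac13\rho_* .
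\]
This convergence is uniform over the bounded equicontinuous family $h_y$. By \eqref{hb},
\[
\liminf\,\inf_y\,\hbar\int h_y\sigma\ge\frac13\int\min\{s_*,1-s_*\}\,\rho_*>0 .
\]
This gives \eqref{goal} and completes the proof of Theorem \ref{T2}. \qed

\subsection{Case $b>0$}

This is the case of the $^{87}$Rb-$^{40}$K mixture considered in \cite{K1,K2,BPV}.

\begin{theorem}\label{T3}
Let $b>0$ and $N\ge1$.

(a) There is no ground state if $M\ge2N/b$.

(b) For each $\kappa_0\in[0,\frac1{7(1+b)}]$ there is a mass $M(\kappa_0)>0$ such that $(M(\kappa_0),N)$ is bound and its ground states have decay rate $\kappa_0$.

(c) $(M,N)$ is bound for all $M$ in a nonempty open subinterval of $(N/b,2N/b)$.

(d) $(M,N)$ is bound whenever $300N^3\le M\le N/b$.
\end{theorem}

Part (a) is contained in \eqref{sum}. For the other parts we must rule out splitting into several droplets.

Call a finite family of ground states \emph{optimal} for $(M,N)$ if its masses $m_i>0$ and fermion numbers $n_i\ge1$ satisfy $\sum m_i\le M$ and $\sum n_i\le N$, and its energies add up to $E(M,N)$. By \eqref{sub}, no family of states with these constraints has lower total energy.

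Optimal families exist. Indeed, $J_0(u)>0=E(m,0)$ for $u\neq0$, so $n\ge1$ in \eqref{split}, and we can iterate \eqref{split} at most $N$ times. If $(M,N)$ is not bound, joining optimal families for the two parts gives an optimal family that is not a single state of mass $M$ with $N$ fermions.

When $u$ is multiplied by a constant, the derivative of the energy of a ground state with respect to its mass is $-\kappa^2$. Hence all members of an optimal family have the same decay rate $\kappa$, and $\kappa=0$ if $\sum m_i<M$. If $\sum n_i=N$, let $\nu$ be the smallest occupied $\kappa_j$ in the family. Otherwise let $\nu=0$.

The next lemma follows the idea of \cite{GLN} of comparing an exponentially small attraction with the cost of orthonormalization. Here the attraction comes from the tails of the condensate.

\begin{lemma}\label{L4}
An optimal family with $\nu>\kappa$ consists of a single state with $N$ fermions.
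\end{lemma}

\begin{proof}
Since $\nu>0$, we have $\sum n_i=N$. Suppose that the family has at least two members, and translate two of them by $-R$ and $R$. Let $u_1,u_2$ be the translated condensates, and fix $\kappa<\mu<\nu$. By Lemma \ref{L2}, $u_i(0)\ge ce^{-\mu R}$.

Put $u=\max\{u_1,u_2\}$ and $r=\min\{u_1,u_2\}$. The mass of $u$ is at most $m_1+m_2$, and $B(u)=B(u_1)+B(u_2)-B(r)$. Moreover,
\[
B(r)\ge\sqrt{2b}\int r^2|r'|\ge\tfrac23\sqrt{2b}\;r(0)^3\ge ce^{-3\mu R}.
\]

The orbitals and their derivatives decay at every exponential rate less than $\nu$. So the Gram matrix of the $n_1+n_2$ orbitals is $1+S$, and the matrix of $-\partial^2-u^2$ is $D+T$, where $D$ is block diagonal and $S,T$ are block off-diagonal of size $O(e^{-2\mu R})$. After orthonormalization the fermionic energy is
\[
\Tr\big[(1+S)^{-1}(D+T)\big]=\Tr D+O(e^{-4\mu R}),
\]
because $\Tr T=\Tr SD=0$. Since $u\ge u_i$, $\Tr D$ is at most the sum of the two original fermionic energies. For large $R$ the merged state thus has strictly lower energy than the two members, a contradiction.
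\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(b) By (a) and the existence of optimal families, $E(M,n)$ is constant for $M\ge2n/b$. So the minimum
\[
F(n)=\min_{M\ge0}\big[E(M,n)+\kappa_0^2M\big]
\]
is attained, and $F(N)\le F(N-1)+F(1)$ by \eqref{sub}. Taking $m=1/b$ and $\eta=\frac1{4(1+b)}$ in \eqref{trial} gives
\[
F(1)\le-\frac1{48b(1+b)}+\frac{\kappa_0^2}b<-\kappa_0^2 .
\]
Let $M(\kappa_0)$ be the smallest minimizing mass for $F(N)$. It is positive because $F(N)\le F(1)<0$.

Consider any optimal family for $(M(\kappa_0),N)$. By the minimality of $M(\kappa_0)$, its total mass is $M(\kappa_0)$. Varying the mass of one member shows that $\kappa=\kappa_0$. Removing the least bound fermion, or none if $\nu=0$, gives $F(N-1)\le F(N)+\nu^2$. Hence $\nu^2\ge-F(1)>\kappa^2$. By Lemma \ref{L4}, the family is a single state containing all the particles. So $(M(\kappa_0),N)$ is bound.

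(c) By Lemma \ref{L2}, $N/b<M(0)<2N/b$. Comparing the two minimization problems gives $M(\kappa_0)\le M(0)$, and $E(M(\kappa_0),N)\to E(M(0),N)$ as $\kappa_0\to0$. Hence $M(\kappa_0)\to M(0)$. Fix $\kappa_0>0$ with $M:=M(\kappa_0)>N/b$.

Suppose that there are masses $M_k\to M$ such that $(M_k,N)$ is not bound. By uniform continuity, the inequalities \eqref{sub} with $1\le n\le N-1$ remain strict at $M_k$ for large $k$. So some optimal family for $(M_k,N)$ is a single state with $N$ fermions and mass $m_k<M_k$. Its decay rate is zero.

Since $E(m_k,N)\to E(M,N)$ and $(M,N)$ is bound, $m_k\to M$. By Lemma \ref{L1}, a subsequence of these states converges in $H^1$, after translations, to a ground state for $(M,N)$. The multiplier in \eqref{EL} is continuous in $H^1$, so the limit has decay rate zero. This contradicts (b).

(d) Take the trial function $u=\sqrt{MN/4}\,e^{-N|x|/4}$. Since $bM\le N$, it has $B(u)\le N^2M/8$. Also $u^2\ge3MN/16$ for $|x|\le\frac1{2N}$. The $N$ lowest Dirichlet modes of this interval give
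\[
E(M,N)\le-N^2M/16+\pi^2N^5 .
\]
Each member of an optimal family has energy at least $-n_i\max V_i$. So one member, say the first, satisfies
\[
\max V_1\ge NM/16-\pi^2N^4>8N^4 .
\]
For this member let $g=(\kappa^2+bW/2)^{1/2}$. By \eqref{sum}, $|p|<g$, and so $|g_y|\le b/2$. Since $g=\kappa$ at both endpoints,
\[
|p|<\kappa+bm_1/4<N/2 .
\]
Thus $V_1\ge8e^{-2}N^4>N^4$ on an interval of length $4/N$. The Dirichlet modes of that interval give
\[
\kappa_N(V_1)^2\ge(1-\pi^2/16)N^4>N^2/4>\kappa^2 .
\]
We also have $\nu\ge\kappa_N(V_1)$. Otherwise $n_1<N$, and moving the least bound fermion, or an unused one, to the first member would lower the energy.

By Lemma \ref{L4}, the family is a single state with $N$ fermions. If its mass $m_1$ were less than $M$, then $\kappa=0$, and Lemma \ref{L2} would give $m_1>N/b\ge M$. So $m_1=M$, and $(M,N)$ is bound.
\end{proof}

\subsection{Summary}

Table \ref{tab} collects the results. In the original variables $bM/N=g_{BB}N_B/(|g_{BF}|N_F)$. Every ground state therefore satisfies
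\[
g_{BB}N_B<2|g_{BF}|N_F ,
\]
to be compared with the constant $2\sqrt2$ of the variational estimate in \cite{SAT}. The bounds $N<bM(0)<2N$ are analogous to the excess charge bounds for atoms in Thomas-Fermi-von Weizs\"acker theory \cite{BBL,Lieb}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Coupling & Stable ground states exist & No ground state\\
\hline
$b>0$ & an open interval in $(N/b,2N/b)$; & $M\ge2N/b$\\
 & $300N^3\le M\le N/b$ & \\
\hline
$-\beta_N<b\le0$ & $M\ge4(N-1)/(b+\beta_N)$ & \\
\hline
$b\le-\beta_N$ & & $M+N\ge C_0$;\\
 & & all $M$, if $N>1+14|b|^{-1/2}$\\
\hline
\end{tabular}
\caption{Ground states with $N\ge2$ orthonormal orbitals for $g_{BF}<0$.}\label{tab}
\end{table}

\section{Conclusions}

We have proved that the mean field model of a Boson-Fermion mixture supports stable bright solitons with any number $N_F\geq2$ of orthonormal orbitals, provided that \eqref{new} holds. For $N_F\ge C_0$, a ground state exists for some $N_B$ if and only if \eqref{new} holds. For smaller $N_F$, the condition is necessary whenever $m_FN_B/m_B\ge C_0$. Both necessity statements include the borderline value of $g_{BB}$.

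The constant $C_0$ comes from a compactness argument and is not explicit, and we have not decided whether \eqref{new} remains necessary for mixtures below that size. The nonexistence results concern ground states and do not exclude excited states. Stability is proved for the set of ground states; their uniqueness up to symmetries, and the exact range of admissible $N_B$, remain open.

\begin{thebibliography}{99}
\bibitem{K1} T. Karpiuk, M. Brewczyk, S. Ospelkaus-Schwarzer, K. Bongs, M. Gajda, K. Rz\c{a}\.zewski, Soliton trains in Bose-Fermi mixtures, Phys. Rev. Lett. 93 (2004) 100401.
\bibitem{K2} T. Karpiuk, M. Brewczyk, K. Rz\c{a}\.zewski, Bright solitons in Bose-Fermi mixtures, arXiv:cond-mat/0601350.
\bibitem{BPV} J. Belmonte-Beitia, V. M. P\'erez-Garc\'{\i}a, V. Vekslerchik, Modulational instability, solitons and periodic waves in a model of quantum degenerate Boson-Fermion mixtures, arXiv:nlin/0512020.
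\bibitem{KGV} N. A. Kostov, V. S. Gerdjikov, T. I. Valchev, Exact solutions for equations of Bose-Fermi mixtures in one-dimensional optical lattice, arXiv:nlin/0703057.
\bibitem{Sal} M. Salerno, Matter wave quantum dots (anti-dots) in ultracold atomic Bose-Fermi mixtures, arXiv:cond-mat/0503097.
\bibitem{SAT} L. Salasnich, S. K. Adhikari, F. Toigo, Self-bound droplet of Bose and Fermi atoms in one dimension: collective properties in mean-field and Tonks-Girardeau regimes, arXiv:cond-mat/0701752.
\bibitem{GLN} D. Gontier, M. Lewin, F. Q. Nazar, The nonlinear Schr\"odinger equation for orthonormal functions: I. Existence of ground states, arXiv:2002.04963.
\bibitem{FGL} R. L. Frank, D. Gontier, M. Lewin, The nonlinear Schr\"odinger equation for orthonormal functions II: application to Lieb-Thirring inequalities, Comm. Math. Phys. 384 (2021) 1783--1828.
\bibitem{CGLW} B. Chen, Y. Guo, Y. Luo, J. Wei, Cubic nonlinear Schr\"odinger systems and orthonormal fermionic ground states in $\mathbb R$, arXiv:2610.17941.
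\bibitem{BL} R. D. Benguria, M. Loss, Connection between the Lieb-Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane, Contemp. Math. 362 (2004) 53--61.
\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984) 109--145.
\bibitem{CL} T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982) 549--561.
\bibitem{FLW} R. L. Frank, A. Laptev, T. Weidl, Schr\"odinger Operators: Eigenvalues and Lieb-Thirring Inequalities, Cambridge University Press, 2022.
\bibitem{BBL} R. Benguria, H. Brezis, E. H. Lieb, The Thomas-Fermi-von Weizs\"acker theory of atoms and molecules, Comm. Math. Phys. 79 (1981) 167--180.
\bibitem{Lieb} E. H. Lieb, Bound on the maximum negative ionization of atoms and molecules, Phys. Rev. A 29 (1984) 3018--3028.
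\end{thebibliography}

\end{document}
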